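\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\X}{\mathfrak X}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
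\numberwithin{equation}{section}

\title{Stable log quadrics, adjoint divisors, and curves of genus 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deopurkar and Han proved that the KSBA compactification of the space of $(3,3)$ curves on $\PP^1\times\PP^1$, taken with weight $2/3+\epsilon$, is a smooth Deligne--Mumford stack whose boundary consists of 4 divisors.
We give a short proof.
A local computation shows that the limiting curve is always Cartier.
Its adjoint divisor then determines the limiting surface, so that admissible covers and explicit threefold flips are not needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the main theorem of Deopurkar and Han \cite{DH}, which describes a compact moduli space $\X$ of log surfaces.

We start with the definition of the space.
Let $\X^\circ$ be the stack of pairs $(S,D)$ in which $S\cong\PP^1\times\PP^1$ and $D$ is a smooth curve of bidegree $(3,3)$.
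Such a pair satisfies $3K_S+2D\sim0$, so $K_S+wD$ is ample as soon as $w$ exceeds $2/3$.
The stack $\X$ is the Koll\'ar--Shepherd-Barron--Alexeev (KSBA) compactification of $\X^\circ$ for $w=2/3+\epsilon$ with $0<\epsilon\ll1$.

\begin{introtheorem}[{\cite[Theorem~1]{DH}}]\label{thm:main}
The stack $\X$ is an irreducible, smooth and proper Deligne--Mumford stack over $\kk$.
Its boundary $\X\setminus\X^\circ$ is the union of exactly 4 irreducible divisors.
\end{introtheorem}

The proof also recovers the general pair in each divisor. With the labels of \cite{DH}, these are the following.
\begin{enumerate}
\item $\fZ_0$: a smooth quadric with a one-nodal curve.
\item $\fZ_2$: a quadric cone with a smooth cubic section.
\item $\fZ_4$: a partial smoothing of $\PP(1,2,9)$ that keeps only the point $\frac19(1,2)$, with a smooth hyperelliptic curve.
\item $\fZ_{3,3}$: two copies of $\PP(1,1,3)$, each blown up in a curvilinear scheme of length 3 and glued along a rational curve, with two curves of genus 2 meeting at one point.
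\end{enumerate}
On the way we obtain the list of 8 surfaces found in \cite{DH} (Theorem~\ref{thm:list}).

The original proof views $D$ as a triple cover of $\PP^1$ and degenerates it to a weighted admissible cover.
It then computes the stable limit case by case, using two kinds of threefold flips constructed for the purpose.
That method also relates $\X$ to a Hurwitz space and to the blow-up of $\mathcal M_4$ in the hyperelliptic locus \cite[Theorems~2 and~3]{DH}; we neither use nor reprove those two results.

Later work has placed $\X$ in larger frameworks.
Alexeev, Deopurkar and Han \cite{ADH} study it through K3 surfaces with an automorphism of order 3.
Ascher, DeVleming, Liu and Wang \cite{ADLW}, in their work on the Hassett--Keel program, prove the smoothness of a stack of boundary polarized Calabi--Yau pairs that contains $\X$ as an open substack.
Ascher, DeVleming, Luo, Liu and Zhao \cite{ADLLZ} show that the 4 normal surfaces of the list are the ones that occur in K-moduli for weights below $2/3$.
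Our proof is independent of these papers.

\subsection*{Techniques}
We classify the limits directly, without carrying out any particular stable reduction.
First, a comparison of characters on the index one cover shows that $D$ is Cartier.
Next, let $Y$ be the minimal resolution of a component of $S$ and let $L$ be the pullback of $D$.
The adjoint divisor $K_Y+L$ is nef, and its square vanishes unless $S$ is an irreducible quadric.
For normal $S$, this comes from one application of Riemann--Roch.
For non-normal $S$, it comes from two inequalities, one on each component, whose sum is an equality.
The vanishing of the square identifies $Y$ as $\PP^2$ or a Hirzebruch surface blown up at most three times.
Finally, the groups $\Aut S$ do the remaining work: their dense orbits kill the global obstructions, and their dimensions single out the boundary divisors.

Several ingredients are borrowed.
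Bounding the index by semi log canonicity, applying adjunction to the double curve, and the $\Q$-Gorenstein deformation theory all follow Hacking's treatment of plane curves \cite{Hac}.
Adjoint divisors on the minimal resolution were used to classify normal log del Pezzo surfaces of index 2 by Nakayama \cite{Nak}, and of index 3 by Fujita and Yasutake \cite{FY}.
We use their method but not their classifications.
The contribution here is the observation that, once $D$ is known to be Cartier, this method determines all the limits, normal or not, with very few cases.

\subsection*{Outline}
Section~\ref{sec:moduli} sets up the moduli stack and proves that $D$ is Cartier.
Section~\ref{sec:adjoint} studies the double curve and the adjoint divisor, and Section~\ref{sec:surfaces} deduces the list of surfaces.
Section~\ref{sec:def} proves smoothness.
Section~\ref{sec:geometry} proves properness and finds the boundary divisors.

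\subsection*{Conventions}
The ground field $\kk$ is algebraically closed of characteristic 0.
For singularities of pairs and the standard theorems of the minimal model program we follow \cite{KM}.
A point of an slc surface $S$ is an \emph{lc center} if it is the image of a divisor of discrepancy $-1$ over $S$.
A \emph{ruling} is a morphism to a curve with general fiber $\PP^1$.

\section{The moduli stack of stable log quadrics}\label{sec:moduli}

This section recalls the definition of $\X$ and determines the local structure of the pairs that it parametrizes.

\subsection{Stable log surfaces}

\begin{definition}[Stable log surface]
A \emph{stable log surface} consists of a connected, reduced, projective, Cohen--Macaulay surface $S$ with $\chi(\OO_S)=1$ and an effective Weil divisor $D$ with no component in the singular locus, subject to two conditions:
\begin{enumerate}
\item $3K_S+2D\sim0$;
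\item for some rational $w>2/3$, the pair $(S,wD)$ is slc and $K_S+wD$ is ample.
\end{enumerate}
\end{definition}

It follows that $D$ is reduced, and that $D$ and $-K_S$ are ample $\Q$-Cartier divisors.
By Serre duality and $\chi(\OO_S)=1$, we have
\begin{equation}\label{eq:coh}
H^0(\omega_S)=H^1(\OO_S)=H^2(\OO_S)=0.
\end{equation}

Let $\fF$ be the stack of flat proper families $(\cS,\cD)$ of stable log surfaces in which $\cD$ is a relative Cartier divisor and $\cS$ is $\Q$-Gorenstein.
The latter means that all reflexive powers of the relative dualizing sheaf are flat and commute with base change.
We take three facts from the general theory of stable pairs \cite{AH,Kol}:
\begin{itemize}
\item the $\Q$-Gorenstein condition is representable;
\item in such families, it is an open condition for $(S,wD)$ to be slc;
\item stable pairs have finite automorphism groups, and stable limits are unique.
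\end{itemize}
The condition $3K_S+2D\sim0$ is open by \eqref{eq:coh}.
The usual construction with Hilbert schemes therefore shows that $\fF$ is a separated Deligne--Mumford stack, locally of finite type.

If $S$ is smooth, it is a del Pezzo surface whose canonical class $K_S\sim-2(K_S+D)$ is even, so it is $\PP^1\times\PP^1$.
Thus $\X^\circ$ is the open substack of $\fF$ on which $S$ and $D$ are smooth.
It equals $[U/\Aut(\PP^1\times\PP^1)]$, where $U\subset|\OO(3,3)|=\PP^{15}$ is the complement of the discriminant.
We define $\X$ to be the reduced closure of $\X^\circ$ in $\fF$; in particular, $\X$ is irreducible.
Remark~\ref{rem:same} shows that requiring $\cD$ to be Cartier loses nothing.

\subsection{Limits}

\begin{definition}[Stable log quadric]\label{def:slq}
A \emph{stable log quadric} is a stable log surface $(S,D)$ that is the central fiber of a flat projective family $(\cS,\cD)$ over a smooth pointed curve $(C,0)$, where $K_\cS$ and $\cD$ are $\Q$-Cartier and the other fibers lie in $\X^\circ$.
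\end{definition}

Here nothing is assumed about the index of $D$.
The next lemma is standard (see \cite[\S2]{Hac} and \cite{KX}); we include the argument.

\begin{lemma}\label{lem:limits}
After a finite base change and shrinking around $0$, every family in $\X^\circ(C\setminus0)$ extends to a family as in Definition~\ref{def:slq}.
\end{lemma}

\begin{proof}
Semistable reduction gives a projective extension $(\cS_1,\cD_1)$ with central fiber $S_1$ such that $\cS_1$ is smooth and $S_1+\cD_1$ is reduced with simple normal crossings.
Let $(\cS_2,S_2+\frac23\cD_2)$ be a $\Q$-factorial dlt minimal model of $(\cS_1,S_1+\frac23\cD_1)$ over $C$.
The divisor $3K_{\cS_2}+2\cD_2$ is nef over $C$ and linearly equivalent to a divisor supported on the reduced fiber $S_2$.
By Zariski's lemma, it is linearly trivial near $S_2$.

The fractional part of a dlt boundary contains no lc center.
So the pair stays lc when $2/3$ is replaced by a slightly larger $w$.
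Let $(\cS,S+w\cD)$ be the log canonical model of this new pair over $C$.
Neither step changes the fibers over $C\setminus0$.
Pushing forward gives $3K_\cS+2\cD\sim0$, so $K_\cS$ and $\cD$ are $\Q$-Cartier.
The threefold $\cS$ is klt, hence Cohen--Macaulay.
The pair $(S,wD)$ is slc by adjunction, and $\chi(\OO_S)=1$ by flatness.
\end{proof}

\subsection{The index one cover}
We use three general results.
\begin{itemize}
\item A Gorenstein slc surface point that is not an lc center is smooth, Du Val, a normal crossing $xy=0$, or a pinch point $x^2=y^2z$ \cite[Theorem~4.21]{KSB}.
\item The punctured spectrum of a strictly henselian complete intersection ring of dimension at least 3 is simply connected \cite[X, Th\'eor\`eme~3.4]{SGA2}. By the Kummer sequence, its Picard group has no torsion.
\item If $H$ is a reduced Cartier divisor on a normal Cohen--Macaulay variety $V$ and $(H,\Theta|_H)$ is slc, where $\Theta\geq0$ and $K_V+\Theta$ is $\Q$-Cartier, then $(V,H+\Theta)$ is lc near $H$ (inversion of adjunction \cite{Kaw}).
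\end{itemize}
We call a surface point \emph{special} if it has the form $(xy=0)\subset\frac13(1,2,1)$.

\begin{proposition}\label{prop:local}
Let $(S,D)$ and $(\cS,\cD)\to C$ be as in Definition~\ref{def:slq}.
\begin{enumerate}
\item The surface $S$ is Gorenstein along $D$, the divisor $\cD$ is Cartier, and the family is an object of $\X(C)$.
\item No point of $S$ has type $\frac13(1,1)$. A non-normal point of $S$ that is not an lc center is a normal crossing, a pinch point, or a special point.
\end{enumerate}
\end{proposition}

\begin{proof}
By inversion of adjunction $(\cS,S)$ is lc.
Since the other fibers are smooth, $\cS$ is canonical.
Work \'etale locally at a point $p\in S$, and let $\cS'\to\cS$ be the index one cover, with group $\mu_n$.
Write $S'$ and $\cD'$ for the pullbacks of $S$ and $\cD$.
As $S$ is Gorenstein outside a finite set, $\mu_n$ acts freely away from the point over $p$.
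The threefold $\cS'$ is canonical of index one, hence Gorenstein.
The reflexive powers of $\omega_\cS$ are locally summands of $\OO_{\cS'}$, so they are Cohen--Macaulay and commute with base change.
Thus the family is $\Q$-Gorenstein.

From now on assume that $p$ is not an lc center of $S$.
This is automatic if $p\in D$, because $(S,wD)$ is slc.
By the first result above, $S'$ is a hypersurface of multiplicity at most 2.
So there is an equivariant embedding
\[
\cS'=(G=0)\subset\A^3_{x,y,z}\times C,
\]
where $x,y,z$ have weights $a,b,c\in\Z/n$ and $G$ is semi-invariant.
The divisor $\cD'$ is $\Q$-Cartier.
It is Cartier away from the origin, since $D$ meets the singular locus of $S$ in a finite set.
By the second result, $\cD'$ is cut out by one semi-invariant function $f$, say of weight $e$.
If $p\notin D$, we take $f=1$.
When $n=1$, all the assertions at $p$ follow. So suppose $n>1$.

The fixed locus of $\mu_n$ on $\A^3\times C$ meets $G=0$ only at the origin.
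Hence it has dimension 1, so $a,b,c$ are nonzero.
Also $G$ does not vanish identically on $0\times C$, so $G$ is invariant.
The residue of $dx\wedge dy\wedge dz/G$ generates $\omega_{\cS'/C}$ and has weight $a+b+c$.
This weight is a unit in $\Z/n$, because $n$ is the index.
The relation $3K_S+2D\sim0$ now gives
\begin{equation}\label{eq:char}
3(a+b+c)=2e\quad\text{in }\Z/n.
\end{equation}
Therefore $n$ is odd, and none of the monomials $x,y,z,x^2,y^2,z^2$ occurs in the equation $G_0$ of $S'$.
In particular $S'$ is singular, so $p$ is not of type $\frac13(1,1)$.
These statements hold for every choice of semi-invariant coordinates.

Suppose $p\in D$, and let $f_0$ be the restriction of $f$ to $\A^3\times0$.
By inversion of adjunction, $(\A^3,S'+w\operatorname{div}f_0)$ is lc.
So every monomial valuation $v$ satisfies
\[
v(G_0)+w\,v(f_0)\leq v(x)+v(y)+v(z).
\]
The valuation $(1,1,1)$ shows that $f_0$ has a linear term, so we may take $z=f$.
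The valuation $(1,1,2)$ then gives $v(G_0)\leq4-2w<3$, which forces $xy$ to occur in $G_0$.
Hence $a+b=0$, and \eqref{eq:char} reads $3c=2c$.
This contradicts $c\neq0$ and proves (1).

Thus $p\notin D$, so $e=0$ and $n=3$ by \eqref{eq:char}.
The quadratic part of $G_0$ contains no squares, so $S'$ is not a pinch point.
If $S'$ is a normal crossing, then $\mu_3$ preserves both branches, and we may take $G_0=xy$.
Then $a+b=0$ and $c\neq0$, so $p$ is special.
\end{proof}

\begin{remark}\label{rem:same}
By Proposition~\ref{prop:local}, the $\kk$-points of $\X$ are exactly the stable log quadrics.
In \cite{DH}, the closure of $\X^\circ$ is taken in a larger stack, where $D$ need only be Cartier on the index one cover and in which $\fF$ is open.
Each $\kk$-point of that closure satisfies Definition~\ref{def:slq}, and so lies in $\fF$.
Hence the two closures are the same stack.
\end{remark}

\section{Double curves and adjoint divisors}\label{sec:adjoint}

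In this section and the next, $(S,D)$ is a stable log quadric.
We now know that $D$ and $3K_S$ are Cartier, and that $D^2=18$.

\subsection{The double curve}

\begin{lemma}\label{lem:double}
If $S$ is not normal, then $S=S_1\cup S_2$, where the $S_i$ are normal and meet along a curve $B\cong\PP^1$.
The degree $d=D\cdot B$ is $1$, $2$ or $3$.
Exactly $3-d$ points of $B$ are special, and the others are normal crossings.
\end{lemma}

\begin{proof}
Let $X$ be a component of the normalization of $S$, and let $B\neq0$ be its conductor.
Let $B_0$ be a component of $B$, and put $d=D\cdot B_0\geq1$.
We recall the different of $(X,B)$ on the normalization of $B_0$ \cite[16.6, 17.6]{FA}.
At a plt point, $X$ has a cyclic quotient singularity of some order $r$, the index of $K_X+B$ is $r$, and the coefficient is $1-1/r$.
At any other point, the coefficient is $1$.
In our case $r$ divides $3$.
Say there are $k$ points with coefficient $2/3$ and $l$ points with coefficient $1$.
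Since $(K_X+B)\cdot B_0=-2d/3<0$, the curve $B_0$ is rational, and adjunction gives
\[
2(d+k)+3l=6.
\]
As $d\geq1$, we get $l=0$ and $d+k=3$.
So $(X,B)$ is plt near $B$.
Because $-(K_X+B)$ is ample, the non-klt locus of $(X,B)$ is connected \cite[17.4]{FA}.
Hence $B\cong\PP^1$, the pair $(X,B)$ is plt everywhere, and no point of $S$ is an lc center.

By Proposition~\ref{prop:local}, the $k$ singular points of $X$ on $B$ are those lying over special points.
Since $S$ is connected, either $S$ is irreducible and $B$ covers the double curve twice, or $S$ has two components glued along their conductors.
In the first case, $d$ is even because $D$ is Cartier, and $k$ is even because a special point has two preimages.
This contradicts $d+k=3$.
In the second case, every point of the double curve lies on both components, so there are no pinch points.
\end{proof}

\subsection{The adjoint divisor}
Let $X$ be a component of $S$ and $\pi\colon Y\to X$ its minimal resolution.
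We keep the letter $B$ for the proper transform of the double curve; if $S$ is normal, we set $B=0$ and $d=0$.
Write
\[
\pi^*(K_S|_X)=K_Y+\Delta,\qquad L=\pi^*(D|_X),\qquad M=K_Y+L\equiv\tfrac13L-\Delta.
\]
The divisor $L$ is nef and big, and $L\cdot E=0$ only if $E$ is exceptional.
The divisor $\Delta$ is the sum of $B$ and an effective exceptional divisor, and its coefficients lie in $\{\frac13,\frac23,1\}$.
An exceptional curve $E$ with coefficient $\delta\geq0$ satisfies $K_Y\cdot E+\delta E^2\leq(K_Y+\Delta)\cdot E=0$.
Consequently,
\begin{equation}\label{eq:coeff}
\text{if }\delta<1,\text{ then }E\cong\PP^1\text{ and }\delta\geq1-2/|E^2|.
\end{equation}

At a special point, one component of $S$ has the singularity $\frac13(1,1)$ and the other has an $A_2$ singularity.
The first is resolved by a $(-3)$-curve that meets $B$ and has coefficient $\frac23$.
The second is resolved by a chain $E_1,E_2$ of $(-2)$-curves with coefficients $\frac23,\frac13$, of which only $E_1$ meets $B$.

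Define the integer $g$ by $2g-2=L\cdot M$.
Since $L\cdot\Delta=d$, we have
\begin{equation}\label{eq:num}
2g-2=\tfrac13L^2-d,\qquad M^2+M\cdot\Delta=\tfrac23(g-1).
\end{equation}

\begin{lemma}\label{lem:nef}
The divisor $M$ is nef.
If $M^2=0$, then $K_Y^2=2g-2+3d$, and one of the following holds:
\begin{enumerate}
\item $g=1$ and $M\equiv0$;
\item $g\geq2$ and $M\equiv(g-1)F$, where $F$ is the fiber of a ruling and $\Delta\cdot F=\frac23$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $M$ is not nef, the cone theorem gives a $K_Y$-negative extremal curve $R$ with $M\cdot R<0$.
It is not a $(-1)$-curve, because $L\cdot R\geq1$.
So we may take $R$ to be a line in $Y=\PP^2$ or a fiber of a $\PP^1$-bundle $Y$.
From $0<L\cdot R<-K_Y\cdot R\leq3$ we see that $\Delta\cdot R=-K_Y\cdot R-\frac23L\cdot R$ is not an integer.
Hence $\Delta$ has a component $E$ with fractional coefficient, which is a negative rational curve by \eqref{eq:coeff}.
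Therefore $Y=\F_n$ with directrix $E$.
Now $L\cdot R=1$ and $\Delta\cdot R=\frac43$, so $\Delta=B+\frac13E$.
An exceptional curve with coefficient $\frac13$ does not meet $B$, so $(K_Y+\Delta)\cdot E=0$ gives $n=3$.
Then $S$ has a point of type $\frac13(1,1)$, contrary to Proposition~\ref{prop:local}.

Suppose $M^2=0$.
Then $K_Y^2=L^2-2L\cdot M=2g-2+3d$ by \eqref{eq:num}.
Since $M-K_Y$ is nef and big, $M$ is semiample by the base point free theorem.
If $M\not\equiv0$, it defines a fibration whose general fiber $F$ has $K_Y\cdot F=-L\cdot F<0$.
So $F\cong\PP^1$ and $L\cdot F=2$, which gives (2).
\end{proof}

\section{The surfaces of stable log quadrics}\label{sec:surfaces}

In this section we list the possible surfaces $S$.
We first fix notation for the resolutions of their components.

For $n\geq2$, let $x$ and $y$ be base and fiber coordinates on $\F_n$, with the directrix $\sigma$ at $y=\infty$.
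The group $\Aut\F_n$ has dimension $n+5$, surjects onto $\Aut\PP^1$, and contains the maps
\[
(x,y)\mapsto(\lambda x,\ \mu y+q(x)),\qquad\deg q\leq n.
\]
Consider the subschemes with ideals $I=(x,y^2-y)$, $(x,y^2)$ and $(x^3,y)$.
Their orbits consist of the following subschemes of $\F_n\setminus\sigma$, respectively: all pairs of distinct points in a fiber, all vertical tangent directions, and all 2-jets of curves transverse to the fibers.
These orbits have dimensions $3$, $2$ and $4$.
Let $\F_n(I)$ be the minimal resolution of the blow-up of $I$.
On this surface $-K-2\sigma-F$ is equivalent to an effective vertical divisor.
So the only curves with $K\cdot E\geq0$ are $\sigma$ and the vertical $(-2)$-curves.

In Table~\ref{tab}, the surface $X$ is obtained from $Y$ by contracting the curves with $K_Y\cdot E\geq0$; this defines $W_5$, $W_2$ and $W_3$.
The last column follows from the orbit dimensions above, with one more condition when $B$ is the fiber $x=\infty$.

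\begin{table}[ht]
\centering
\begin{tabular}{l|l|c|c|c}
$X$&$Y$&$B$&$(g,d)$&$\dim\Aut(X,B)$\\ \hline
$\PP^1\times\PP^1$&$\F_0$&--&$(4,0)$&6\\
$\PP(1,1,2)$&$\F_2$&--&$(4,0)$&7\\
$W_5$&$\F_5(x,y^2-y)$&--&$(4,0)$&7\\
$\PP(1,2,9)$&$\F_5(x,y^2)$&--&$(4,0)$&8\\ \hline
$\PP^2$&$\PP^2$&line&$(1,3)$&6\\
$W_2$&$\F_2(x,y^2-y)$&$x=\infty$&$(1,2)$&3\\
$\PP(1,2,3)$&$\F_2(x,y^2)$&$x=\infty$&$(1,2)$&4\\
$\PP(1,1,3)$&$\F_3$&$x=\infty$&$(2,2)$&7\\
$W_3$&$\F_3(x^3,y)$&$x=0$&$(2,1)$&4
\end{tabular}
\medskip
\caption{Components of stable log quadrics.}\label{tab}
\end{table}

\begin{theorem}\label{thm:list}
The surface $S$ is one of the following 8, and $\Aut S$ has the indicated dimension.
\[
\begin{array}{l|c||l|c}
S&\dim\Aut S&S&\dim\Aut S\\ \hline
\PP^1\times\PP^1&6&W_3\cup W_3&7\\
\PP(1,1,2)&7&W_2\cup\PP(1,1,3)&8\\
W_5&7&\PP(1,2,3)\cup\PP(1,1,3)&9\\
\PP(1,2,9)&8&\PP^2\cup\PP^2&9
\end{array}
\]
Each union is glued along $B$ as in Lemma~\ref{lem:double} and is unique up to isomorphism.
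The isolated singularities of $S$ have type $A_1$ or $\frac19(1,2)$.
The identity component of $\Aut S$ has a dense orbit on each component of $S$.
\end{theorem}

The proof occupies the rest of the section.
We use the following observation twice.

\begin{lemma}\label{lem:two}
Suppose $K_Y^2=6$, and $Y$ has a ruling with a section $\sigma\cong\PP^1$ that meets a vertical $(-2)$-curve $E$.
If $\sigma^2=-n\leq-2$, then $Y$ is $\F_n(x,y^2-y)$ or $\F_n(x,y^2)$.
\end{lemma}

\begin{proof}
Contract the fiber components that are disjoint from $\sigma$.
This gives a map $Y\to\F_n$, composed of two blow-ups away from the directrix.
The curve $E$ maps to a fiber.
Since $E^2=-2$, both centers lie on this fiber or its proper transform.
\end{proof}

\subsection{The normal case}
Here $g=4$ and $M^2+M\cdot\Delta=2$ by \eqref{eq:num}.

Suppose $M^2>0$.
Since $-K_Y$ is big, we have $\chi(\OO_Y)\leq1$.
Kawamata--Viehweg vanishing and Riemann--Roch give
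\[
0\leq h^0(K_Y+M)=\chi(\OO_Y)+\tfrac12M\cdot(2M-L)\leq M^2-2.
\]
As $M$ is nef, it follows that $M\cdot\Delta=0$.
But $M\cdot\Delta=-\Delta^2$ and $\Delta$ is exceptional, so $\Delta=0$.
Then $-K_Y\equiv2M$ is nef, big and even.
Hence $Y$ is $\F_0$ or $\F_2$.

Suppose $M^2=0$.
By Lemma~\ref{lem:nef}, we have $M\equiv3F$, $\Delta\cdot F=\frac23$ and $K_Y^2=6$.
Let $\sigma$ be a horizontal component of $\Delta$.
It is exceptional, its coefficient is at most $\frac23$, and $K_Y\cdot\sigma=M\cdot\sigma=3F\cdot\sigma\geq3$.
By \eqref{eq:coeff}, it is a smooth rational curve with $\sigma^2\leq-5$ and coefficient at least $\frac35$.
So the coefficient is $\frac23$.
Therefore $\sigma$ is a section, $\sigma^2=-5$, and the rest of $\Delta$ is vertical.
Since $\Delta\cdot\sigma=-3>\frac23\sigma^2$, the section meets a vertical component $E$ of $\Delta$.
This is a $(-2)$-curve, because $K_Y\cdot E=M\cdot E=0$.
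By Lemma~\ref{lem:two}, $Y$ is $\F_5(x,y^2-y)$ or $\F_5(x,y^2)$.

\subsection{The non-normal case}
We attach the index $i$ to the objects that belong to $S_i$.
Let $m_i$ be the number of special points at which $S_i$ has the singularity $\frac13(1,1)$.
Each of them gives a $(-3)$-curve with $M_i$-degree $1$ and coefficient $\frac23$.
Since $M_i$ is nef, \eqref{eq:num} yields
\begin{equation}\label{eq:key}
\tfrac23m_i\leq M_i\cdot\Delta_i\leq M_i^2+M_i\cdot\Delta_i=\tfrac23(g_i-1).
\end{equation}
On the other hand, Lemma~\ref{lem:double}, \eqref{eq:num} and $L_1^2+L_2^2=18$ give
\[
m_1+m_2=3-d=(g_1-1)+(g_2-1).
\]
So equality holds throughout \eqref{eq:key} for both $i$.

We drop the index again.
On each component we have shown that $M^2=0$, $M\cdot B=0$ and $m=g-1$.
From $M\cdot B=0$ we get $K_Y\cdot B=-d$, so
\begin{equation}\label{eq:B}
B^2=d-2\quad\text{on }Y.
\end{equation}
If $g\geq2$, there is a $(-3)$-curve $\sigma$ with $1=M\cdot\sigma=(g-1)F\cdot\sigma$.
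Then $g=2$ and $\sigma$ is a section.
Thus, up to order, $(g_1,g_2)$ is $(1,1)$, $(1,2)$ or $(2,2)$ according as $d$ is $3$, $2$ or $1$.
We identify the components using $K_Y^2=2g-2+3d$.

\smallskip
\emph{Case $(g,d)=(1,3)$.}
Here $K_Y^2=9$, $-K_Y\equiv L$ and $B^2=1$. So $Y=\PP^2$ and $B$ is a line.

\smallskip
\emph{Case $(g,d)=(1,2)$.}
Here $K_Y^2=6$ and $B^2=0$, so $B$ is a fiber of a ruling.
The special point gives a chain $E_1,E_2$ of $(-2)$-curves, in which $E_1$ is a section and $E_2$ is vertical.
By Lemma~\ref{lem:two}, $Y$ is $\F_2(x,y^2-y)$ or $\F_2(x,y^2)$, and we may choose the coordinates so that $B$ is $x=\infty$.

\smallskip
\emph{Case $(g,d)=(2,2)$.}
Here $K_Y^2=8$. So $Y=\F_3$ and $B$ is a fiber.

\smallskip
\emph{Case $(g,d)=(2,1)$.}
The two special points give a chain $\sigma,B,E_1,E_2$ with self-intersections $-3,-1,-2,-2$.
The last three curves have $M$-degree $0$, so they lie in one fiber.
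That fiber has at most four components, since $K_Y^2=5$.
It contains $B$ with multiplicity $1$, since $B$ meets $\sigma$.
Intersecting the fiber with $B$, $E_1$ and $E_2$ in turn shows that it is a reduced chain $B+E_1+E_2+E_3$, with $E_3^2=-1$.
Contracting $E_3,E_2,E_1$ exhibits $Y$ as $\F_3(x^3,y)$, with $B$ the proper transform of $x=0$.

\subsection{Gluing and automorphisms}
In every case the exceptional curves of $\pi$ are exactly those with $K_Y\cdot E\geq0$.
Indeed, $\pi$ is minimal, $K_Y\cdot B=-d$, and $K_Y\equiv-\frac23L-\Delta$ is negative on all other non-exceptional curves.
So $(X,B)$ is in Table~\ref{tab}, and the isolated singularities are as stated.

Let $\Gamma\subset\Aut B$ be the subgroup that fixes each special point; it is connected of dimension $d$.
We claim that $\Aut^0(X,B)$ has a dense orbit on $X$, and that it surjects onto $\Gamma$ when $B\neq0$.
This is clear for $\PP^1\times\PP^1$ and $\PP^2$.
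In the other rows, the maps $(x,y)\mapsto(\lambda x,y+cx^n)$ preserve $I$ and $B$ and have a dense orbit.
On the fiber $x=\infty$, whose coordinate is $y/x^n$, they induce the whole affine group.
For $W_3$, the maps $y\mapsto\mu y$ induce $\Gamma$.
This proves the claim.

By its local equations, a non-normal $S$ is the pushout of $S_1$ and $S_2$ along $B$.
The gluing must match each point $\frac13(1,1)$ with an $A_2$ point, so two gluings differ by an element of $\Gamma$.
By the claim, they give isomorphic surfaces.
Moreover, the group $\Aut^0(S_1,B)\times_\Gamma\Aut^0(S_2,B)$ has finite index in $\Aut S$ and surjects onto both factors.
This gives the dense orbits, and the formula
\[
\dim\Aut S=\dim\Aut(S_1,B)+\dim\Aut(S_2,B)-d.
\]
Theorem~\ref{thm:list} is proved.\qed

\section{Deformation theory}\label{sec:def}

We now show that the surfaces of Theorem~\ref{thm:list} and their divisors deform without obstruction.

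We recall the framework of \cite[\S3]{Hac}.
An slc surface $S$ carries sheaves $\cT^q$, locally the invariant parts of the usual cotangent cohomology sheaves of the index one cover, and $\cT^0$ is the tangent sheaf.
There is a spectral sequence $H^p(\cT^q)\Rightarrow T^{p+q}$.
The space $T^1$ classifies first order $\Q$-Gorenstein deformations, and $T^2$ contains the obstructions.

\begin{proposition}\label{prop:def}
Let $(S,D)$ be a point of $\fF$ such that $S$ is listed in Theorem~\ref{thm:list} and is Gorenstein along $D$.
Then $H^1(\OO_S(D))=0$, the stack $\fF$ is smooth at $(S,D)$, and its tangent space surjects onto $H^0(\cT^1)$.
\end{proposition}

\begin{proof}
The point $\frac19(1,2)$ is $(xy=z^3)\subset\frac13(1,2,1)$.
So all index one covers of $S$ are hypersurfaces, and $\cT^2=0$.

Away from $B$, the sheaf $\cT^1$ has finite support.
Along $B$, it is a line bundle on $B$ of degree $(B^2)_{S_1}+(B^2)_{S_2}$ \cite[Proposition~3.6]{Has}.
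On passing from the resolutions to the $S_i$, each special point adds $\frac13$ to one self-intersection and $\frac23$ to the other.
By \eqref{eq:B}, the degree is $2(d-2)+(3-d)=d-1\geq0$.
Hence $H^1(\cT^1)=0$.

By Serre duality, $H^2(\cT^0)$ is dual to $\Hom(\cT^0,\omega_S)$.
A homomorphism $\cT^0\to\omega_S$ kills every global vector field, because $H^0(\omega_S)=0$.
By Theorem~\ref{thm:list}, global vector fields span $\cT^0$ on a dense open set.
As $\omega_S$ is torsion free, the homomorphism is zero.
So $H^2(\cT^0)=0$.
It follows that $T^2=0$ and that $T^1\to H^0(\cT^1)$ is surjective.

It remains to lift the divisor.
The group $H^1(\OO_D(D))$ is dual to $H^0(\omega_S|_D)$, which vanishes because $D$ is reduced and $-K_S$ is ample.
With \eqref{eq:coh}, this gives $H^1(\OO_S(D))=0$.
Along any small extension of a deformation of $S$, the line bundle of the divisor lifts because $H^2(\OO_S)=0$, and its section lifts because $H^1(\OO_S(D))=0$.
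So the deformations of $(S,D)$ are smooth over those of $S$.
\end{proof}

\begin{corollary}\label{cor:smooth}
The stack $\X$ is smooth, and it is open in $\fF$.
\end{corollary}

\begin{proof}
It is an irreducible component of $\fF$.
By Proposition~\ref{prop:local}, Theorem~\ref{thm:list} and Proposition~\ref{prop:def}, $\fF$ is smooth at each of its points.
\end{proof}

\section{Geometry}\label{sec:geometry}

In this last section we stratify $\X$ by the isomorphism type of the surface and deduce Theorem~\ref{thm:main}.

\subsection{The strata of $\X$}
Let $\X_S$ be the set of points of $\X$ whose surface is isomorphic to $S$.

\begin{lemma}\label{lem:strata}
If $\X_S$ is non-empty, it is the image of an open subset of $\PP^{15}$.
It is irreducible and constructible, of dimension $15-\dim\Aut S$.
\end{lemma}

\begin{proof}
The components of $S$ are normal, and they meet along a connected reduced projective curve if there are two.
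So $\Pic S$ injects into the product of the groups $\Pic Y$, and has no torsion because the surfaces $Y$ are rational.
Hence $\OO_S(D)$ is the unique square root of $\OO_S(-3K_S)$ in $\Pic S$.
By Proposition~\ref{prop:def} and Riemann--Roch on $D$,
\[
h^0(\OO_S(D))=1+D^2-\tfrac12(K_S+D)\cdot D=16.
\]
The divisors in this linear system that give points of $\X$ form an open set, since stability is open and $\X$ is open in $\fF$.
Two of them give the same point exactly when they lie in one orbit of $\Aut S$, and the stabilizers are finite.
\end{proof}

\begin{lemma}\label{lem:exist}
The set $\X_S$ is non-empty for $S=\PP(1,1,2)$, $W_5$ and $W_3\cup W_3$.
\end{lemma}

\begin{proof}
For the quadric cone, take a general cubic section and smooth the quadric in $\PP^3$.

For $W_5$, work on $Y=\F_5(x,y^2-y)$.
Let $E$ and $D$ be the proper transforms of $x=0$ and $y^2-y=x^{10}$.
Then $D$ is a smooth hyperelliptic curve, and
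\[
D\sim2\sigma+9F+E,\qquad-K_Y\sim2\sigma+6F+E.
\]
So $D$ is disjoint from $\sigma\cup E$ and positive on all other curves, and $3K_Y+2D\sim-2\sigma-E$.
Thus $(W_5,D)$ is a point of $\fF$, with $D$ in the smooth locus.
By Proposition~\ref{prop:def}, there is a curve in $\fF$ through this point along which the index one cover of the singularity deforms as $xy-z^3=t\cdot(\text{unit})$.
The nearby surfaces and curves are smooth, so $(W_5,D)$ lies in $\X$.

For $W_3\cup W_3$, consider the lattice polyhedron
\[
\{(u,v,s):0\leq u\leq3,\quad0\leq v\leq3,\quad s\geq0,\quad s\geq3v-u-3\}.
\]
It defines a projective toric family $\cS\to\A^1$ with an ample, globally generated line bundle.
The general fiber is $(\PP^1\times\PP^1,\OO(3,3))$.
The central fiber $S$ is reduced, and its two components correspond to the halves of the square $[0,3]^2$ cut along the segment from $(0,1)$ to $(3,2)$.
Let $\cD$ be the divisor of a general section.
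The point $(\frac32,\frac32,\frac32)$ has lattice distance $\frac32$ from all six facets, so $3K_\cS+2\cD\sim0$.
The toric pair $(\cS,S)$ is lc, and so is $(\cS,S+\cD)$ by Bertini's theorem.
Hence $(S,D)$ is a stable log quadric.
The segment has lattice length $1$, so $d=1$, and $S=W_3\cup W_3$ by Theorem~\ref{thm:list}.
\end{proof}

\subsection{The boundary of $\X$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{sec:moduli} and Corollary~\ref{cor:smooth}, $\X$ is an irreducible, smooth, separated Deligne--Mumford stack, and its dimension is $9$.
By Theorem~\ref{thm:list} and Lemma~\ref{lem:strata}, it is covered by the images of finitely many varieties, so it is of finite type.
In particular, a single $\epsilon>0$ works for all of its points.
The valuative criterion of properness may be checked on curves whose generic point lies in the dense open substack $\X^\circ$.
It holds for these by Lemma~\ref{lem:limits} and Proposition~\ref{prop:local}.

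Next, $U$ is affine, and the reductive group $\Aut(\PP^1\times\PP^1)$ acts on it with finite stabilizers.
So the coarse space of $\X^\circ$ is affine.
Since the coarse space of $\X$ is separated, the inclusion $\X^\circ\to\X$ is an affine morphism.
The complement of a dense open subset with affine inclusion has pure codimension $1$ \cite[21.12.7]{EGA}.
Applying this on an \'etale cover, we see that every component of $\X\setminus\X^\circ$ has dimension $8$.

The boundary is the disjoint union of the sets $\X_S$ with $S$ singular and the set of pairs with $S=\PP^1\times\PP^1$ and $D$ singular.
The last set is the image of an open subset of the irreducible discriminant hypersurface, and this subset contains the nodal curves.
So it is irreducible of dimension $8$.
By Theorem~\ref{thm:list} and Lemmas~\ref{lem:strata} and~\ref{lem:exist}, the sets $\X_S$ for $S=\PP(1,1,2)$, $W_5$ and $W_3\cup W_3$ are also irreducible of dimension $8$, and the remaining ones have smaller dimension.
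These four constructible sets are disjoint, so their closures are distinct.
The closures $\fZ_0$, $\fZ_2$, $\fZ_4$ and $\fZ_{3,3}$ are therefore precisely the irreducible components of the boundary.
\end{proof}

\end{document}
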